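\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\open#1{\overset{\circ}{#1}}
\def\dist{\mathbf{d}}
\DeclareMathOperator\affine{Affine}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}

\title{Joining dyadic grids of prescribed orientations with uniform rotondity:
a short proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feuvrier proved that two dyadic grids of $\mathbb{R}^n$ with unrelated
orientations, if they are far enough apart, can be joined by convex polyhedra
whose subfaces of all dimensions have sizes and shapes controlled by $n$ alone.
We give a short self-contained proof. A generic periodic set of points is fixed
once and for all, each of its points is rounded to a fine subdivision of the
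nearest grid, and the gap is filled with Delaunay cells. A simplex spanned by
vertices of a cell is then either a lattice simplex of bounded size or a small
perturbation of one of finitely many fixed simplices, so it cannot be too flat.
The construction joins any number of grids at once.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sectionA}

This note gives a new proof of Feuvrier's fusion theorem
\cite[Th\'eor\`eme~1]{feuvrier}, restated below as
Theorem~\ref{theoremfusion}. Informally, it says the following.
\begin{quotation}
``Let a complex of unit cubes lie, with any orientation, in a hole of another
one. If the gap between them is wide enough, it can be filled with convex
polyhedra that meet one another and the cubes face to face, and none of whose
subfaces is too large or too thin. All the bounds depend only on the
dimension.''
\end{quotation}

A natural attempt is to scatter well-spaced points in the gap and take the
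Delaunay tiling. In the plane this is enough, since a triangle with well-spaced
vertices on a circle of bounded radius cannot be flat. From dimension $3$ on it
is not: four well-spaced points close to a circle can span an arbitrarily flat
Delaunay tetrahedron. The problem is to choose the points so that this never
happens, whatever the shapes and the relative position of the two complexes.

The theorem comes from the Plateau problem. One covers most of a rectifiable set
by small grids parallel to its tangent planes, joins them into one complex, and
projects the set onto a skeleton of that complex. The bound on flatness controls
the increase of measure. In this way Feuvrier \cite{condensation} turns a
minimizing sequence into one made of uniformly quasiminimal sets. Liang
\cite{liang} and Fang \cite{fang} used the method to prove existence theorems,
and David \cite{david} gives an account of it.

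The only earlier proof of the theorem that we know is the original one. It
proceeds by induction on $n$, factors the change of frame into planar rotations,
digs interlocking channels in the two complexes, and fills them by tubular
suspensions. One of its lemmas is checked by computer on $512$ configurations.

The work closest to ours is that of Ambrosio, Brena and Conti
\cite[Section~2]{abc}. For a problem of piecewise affine approximation, they
build nondegenerate Delaunay triangulations whose vertices follow a prescribed
rotated lattice inside each cube of a coarse grid. The fusion theorem differs in
that the prescribed regions have arbitrary shape and their cells must be kept
intact. Still, two ideas used below are already in their paper: joining lattices
through a Delaunay construction, and the automatic nondegeneracy of lattice
simplices. They place the transition vertices one after another, using a volume
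estimate to keep each away from the hyperplanes spanned by its predecessors,
much as in the sliver removal methods of Chew \cite{chew} and Li \cite{li}. A
further perturbation argument then cuts the cells into simplices.

We need neither of these steps. Our transition vertices come from a single
periodic set, independent of the data, in which nearby points are in general
position. By periodicity this property survives all small enough displacements.
We use that freedom to move each point onto a fine lattice aligned with the
nearest grid. A small simplex that has a vertex in a grid is then a lattice
simplex, and any other is close to a simplex of the periodic set. Both kinds
have finitely many models, so the uniform bound requires no computation.
Rounding vertices to a fine lattice is itself a familiar device in computational
geometry (see for instance \cite{greeneyao}), but we have not seen it used in
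this way.

The paper is organized as follows.

Section~\ref{sectionB} recalls the vocabulary of \cite{feuvrier} and proves two
classical facts: a complex is determined along its boundary by its boundary
faces (Lemma~\ref{lemmaboundary}), and Delaunay cells tile space
(Lemma~\ref{lemmadelaunay}).

Section~\ref{sectionC} states the theorem, chooses the periodic set
(Lemma~\ref{lemmaperiodic}), and rounds it to obtain a tiling of $\mathbb{R}^n$
that contains all the given cubes (Lemma~\ref{lemmarounding}). The theorem
follows by keeping the tiles that lie in the gap. No result of the papers
mentioned above is used.

\section{Euclidean polyhedra and complexes}\label{sectionB}

We write $\dist$ for the Euclidean distance, $\langle A\rangle$ for the convex
hull of $A$ and $\affine(A)$ for its affine hull. Balls are closed and may have
radius zero.

\subsection{Subfaces and shape constants}

\begin{definition}[Polyhedra and subfaces]
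A polyhedron is the convex hull $\delta$ of a nonempty finite subset of
$\mathbb{R}^n$. Its subfaces are the nonempty sets $\delta\cap\{h=0\}$, where
$h$ is an affine function with $h\leq0$ on $\delta$; they include $\delta$
itself. The subfaces of dimension $\dim\delta-1$ are called faces, and those of
dimension $0$ vertices. The interior of $\delta$ relative to $\affine(\delta)$
is denoted by $\open\delta$.
\end{definition}

We use only the first properties of polyhedra (see \cite{ziegler}). If
$\delta=\langle X\rangle$, the subface $\delta\cap\{h=0\}$ equals
$\langle X\cap\{h=0\}\rangle$. A subface of a subface is a subface. A polyhedron
is the convex hull of its vertices, and the disjoint union of the relative
interiors of its subfaces.

\begin{definition}[Shape constants]
The outer radius $\overline R(\delta)$ is the least radius of a ball containing
$\delta$. When $\dim\delta\geq1$, the inner radius $\underline R(\delta)$ is the
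greatest radius of a ball of $\affine(\delta)$ contained in $\delta$, and the
rotondity of $\delta$ is $\underline R(\delta)/\overline R(\delta)$.
\end{definition}

A $k$-simplex is the convex hull of $k+1$ affinely independent points; we always
take $1\leq k\leq n$. Its inner radius is $k$ times its volume divided by the
sum of the $(k-1)$-volumes of its faces. All we need from this is that the inner
radius is a positive continuous function on the open set of affinely independent
$(k+1)$-tuples.

\subsection{Complexes and tilings}

For a family $S$ of $n$-dimensional polyhedra, let $\U(S)$ be their union and
$\F(S)$ the set of all their subfaces. The set $\F_\partial(S)$ of boundary
faces consists of the $(n-1)$-dimensional members of $\F(S)$ that are not the
intersection of two members of $S$.

\begin{definition}[Complexes and tilings]
Let $S$ be a nonempty family of $n$-dimensional polyhedra such that
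\begin{equation}\label{equationcomplex}
\forall\alpha,\beta\in\F(S)\colon\quad
\open\alpha\cap\open\beta\neq\emptyset\ \Rightarrow\ \alpha=\beta.
\end{equation}
We call $S$ a tiling if it is locally finite and $\U(S)=\mathbb{R}^n$. We call
$S$ a complex if it is finite, and we then set
\begin{equation}
\overline\R(S)=\max_{\alpha\in\F(S)}\overline R(\alpha),\qquad
\underline\R(S)=\min_{\alpha\in\F(S),\ \dim\alpha\geq1}\underline R(\alpha).
\end{equation}
\end{definition}

By \eqref{equationcomplex}, the interior of a member of $S$ meets no other
member. The next lemma is there because the fusion theorem allows complexes that
are cubical only along their boundary.

\begin{lemma}[Common boundary]\label{lemmaboundary}
Let $S$ and $D$ be complexes with $\F_\partial(S)=\F_\partial(D)$. Then
$\U(S)=\U(D)$, and every $\alpha\in\F(S)$ such that $\open\alpha$ meets
$\partial\U(S)$ belongs to $\F(D)$.
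\end{lemma}

\begin{proof}
Call a line generic if it is parallel to no face of $S$ or $D$ and misses their
subfaces of dimension at most $n-2$. Almost every pair of points spans a generic
line. If such a line meets the boundary of a member of $S$ at $y$, then
$y\in\open\beta$ for a unique face $\beta$, and the members of $S$ containing
$y$ are those that have $\beta$ as a face. Either there is one on each side of
$\beta$ and their intersection is $\beta$, or there is only one and
$\beta\in\F_\partial(S)$. So a generic line enters or leaves $\U(S)$ exactly
where it crosses a boundary face, and the same holds for $D$. The bounded sets
$\U(S)$ and $\U(D)$ therefore agree on every generic line, hence almost
everywhere. Each is the closure of its interior, so they are equal.

Now let $x\in\open\alpha\cap\partial\U(S)$. Every ball of positive radius about
$x$ contains nonempty open subsets of $\U(S)$ and of its complement. A generic
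segment between them crosses a boundary face. As there are finitely many such
faces, $x$ lies in some $\beta\in\F_\partial(S)=\F_\partial(D)$. Thus $x$ is in
the relative interior of a subface of $\beta$, which must be $\alpha$ by
\eqref{equationcomplex}.
\end{proof}

\subsection{Delaunay tilings}

Given $P\subset\mathbb{R}^n$, call a ball empty if its interior contains no
point of $P$. A cell of $P$ is a nonempty set $\langle P\cap B\rangle$, where
$B$ is an empty ball. The following lemma is due to Delaunay \cite{delaunay},
and we prove it by the usual lifting to a paraboloid \cite{edelsbrunnerseidel}.
There is no assumption of general position, and cells need not be simplices.

\begin{lemma}[Empty balls]\label{lemmadelaunay}
Let $P$ be locally finite, with $\dist(x,P)\leq r$ for all $x\in\mathbb{R}^n$.
Then the $n$-dimensional cells of $P$ form a tiling, all of whose subfaces have
their vertices in $P$ and outer radius at most $r$.
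\end{lemma}

\begin{proof}
An empty ball has radius at most $r$. So the cells have outer radius at most
$r$, have their vertices in $P$, and form a locally finite family.

Let $\Lambda$ be the set of affine functions $\ell$ such that
$\ell(p)\leq\|p\|^2$ for all $p\in P$, and let $P_\ell$ be the set of $p\in P$
where equality holds. The affine functions are exactly those of the form
\begin{equation}\label{equationlifting}
\ell(x)=\|x\|^2-\|x-c\|^2+s,\qquad c\in\mathbb{R}^n,\ s\in\mathbb{R},
\end{equation}
and $\ell\in\Lambda$ means that $s\leq\dist(c,P)^2$. Hence the cells are the
nonempty sets $\langle P_\ell\rangle$ with $\ell\in\Lambda$.

If $\ell\in\Lambda$ and $h$ is affine, the ratio $h(p)/(\|p\|^2-\ell(p))$ tends
to $0$ at infinity, so it is bounded on the locally finite set
$P\setminus P_\ell$. Consequently, if $h\leq0$ on $P_\ell$, then for small $t>0$
\begin{equation}\label{equationtilt}
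\ell+th\in\Lambda\qquad\text{and}\qquad P_{\ell+th}=P_\ell\cap\{h=0\}.
\end{equation}
In particular, every subface of a cell is a cell.

Suppose that $x$ is in the relative interiors of two cells
$\langle P_\ell\rangle$ and $\langle P_{\ell'}\rangle$. The affine function
$\ell-\ell'$ is nonnegative on the first and nonpositive on the second. It
vanishes at $x$, hence on both cells, and so $P_\ell=P_{\ell'}$. This proves
\eqref{equationcomplex}.

Finally, fix $x\in\mathbb{R}^n$. The continuous function
$c\mapsto\dist(c,P)^2-\|x-c\|^2$ tends to $-\infty$ at infinity, so by
\eqref{equationlifting} some $\ell\in\Lambda$ maximizes $\ell(x)$. If $x$ were
not in $\langle P_\ell\rangle$, there would be an affine $h$ with $h(x)>0$ and
$h\leq0$ on $P_\ell$, and \eqref{equationtilt} would contradict maximality. So
the cells cover $\mathbb{R}^n$. The union of the $n$-dimensional ones is closed
and its complement has measure zero, so it is all of $\mathbb{R}^n$.
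\end{proof}

\section{Joining dyadic complexes}\label{sectionC}

\begin{definition}[Dyadic complexes]
A unit dyadic complex is a family
\begin{equation}
D=\{\phi(z+[0,1]^n)\colon z\in Z\},
\end{equation}
where $Z\subset\mathbb{Z}^n$ is finite and nonempty and $\phi$ is an affine
isometry of $\mathbb{R}^n$, called a frame of $D$. A complex $S$ is unit dyadic
on its surface if $\F_\partial(S)=\F_\partial(D)$ for some unit dyadic complex
$D$.
\end{definition}

As in \cite{feuvrier}, where the induction starts from the plane, we take
$n\geq2$.\footnote{For $n=1$ the surface condition does not bound the lengths of
the intervals, and the last inequality in \eqref{equationconclusion} fails for
three very long intervals separated by gaps of fixed length. If $S_1$ and $S_2$
are themselves unit dyadic, the proof below also works for $n=1$.}

\begin{theorem}[Fusion]\label{theoremfusion}
There are positive constants $\rho$, $c_1$ and $c_2$, depending only on $n$,
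with the following property. Let $K\subset\mathbb{R}^n$ be compact, let
$O\subset K$ be an open subset of $\mathbb{R}^n$, and let $S_1$ and $S_2$ be
complexes, each unit dyadic on its surface, such that
\begin{equation}
\U(S_1)=K\setminus O,\qquad\U(S_2)\subset O,\qquad
\dist(\U(S_1),\U(S_2))>\rho.
\end{equation}
Then there is a family $S_3$ such that $S'=S_1\cup S_2\cup S_3$ is a complex and
\begin{equation}\label{equationconclusion}
\U(S')=K,\qquad
\overline\R(S')\leq c_1\overline\R(S_1\cup S_2),\qquad
\underline\R(S')\geq c_2\underline\R(S_1\cup S_2).
\end{equation}
\end{theorem}

From now on we set
\begin{equation}
r=\sqrt n+2,\qquad\rho=4r+2.
\end{equation}
We shall prove the theorem with this $\rho$ and with $c_1=7$. The constant $c_2$
will come from two finite lists of simplices, and we make no attempt to evaluate
it.

\subsection{A generic periodic set}

\begin{lemma}[Stable general position]\label{lemmaperiodic}
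There are a locally finite set $W\subset\mathbb{R}^n$ and a number
$\tau\in(0,1]$ such that:
\begin{enumerate}
\item $\dist(x,W)\leq1$ for all $x\in\mathbb{R}^n$;
\item if $1\leq k\leq n$, if $w_0,\dots,w_k$ are distinct points of $W$ at
mutual distances at most $\rho$, and if $\|w'_j-w_j\|\leq\tau$ for all $j$, then
$w'_0,\dots,w'_k$ span a $k$-simplex of inner radius at least $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $[0,2\rho]^n$ into finitely many cubes of diameter at most $1$, and pick one
point in each, uniformly and independently. Call these points $a_1,\dots,a_N$
and put
\begin{equation}
W=\{a_1,\dots,a_N\}+2\rho\,\mathbb{Z}^n.
\end{equation}
This set is locally finite and has the first property.

Given $k\leq n$, distinct indices $i_0,\dots,i_k$ and vectors
$z_0,\dots,z_k\in2\rho\,\mathbb{Z}^n$, the points $a_{i_j}+z_j$ are almost
surely affinely independent. These are countably many conditions, so we can fix
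$a_1,\dots,a_N$ satisfying all of them. Two distinct points of $W$ at distance
at most $\rho$ cannot come from the same $a_i$. Hence every tuple
$(w_0,\dots,w_k)$ as in the statement is affinely independent.

By periodicity there are only finitely many such tuples up to translation. Near
each of them, affine independence persists and the inner radius is positive and
continuous. So the second property holds for small enough $\tau$.
\end{proof}

Fix $W$ and $\tau$, and then an integer $q\geq\sqrt n/\tau$. Up to translation,
only finitely many simplices have diameter at most $\rho$ and vertices in
$\frac1q\mathbb{Z}^n$. Fix a number $\eta$ with $0<\eta\leq\min(\tau,1/2)$ that
is a lower bound for their inner radii. These choices involve nothing but $n$.
The number $\eta$ may be far smaller than $1/q$; this does no harm, because the
lattice simplices will never be perturbed.

\subsection{Rounding}

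\begin{lemma}[Extension to a tiling]\label{lemmarounding}
Let $D_1,\dots,D_m$ be unit dyadic complexes with
$\dist(\U(D_i),\U(D_j))>\rho$ for $i\neq j$. Then there is a tiling
$T\supset D_1\cup\dots\cup D_m$ such that every $\alpha\in\F(T)$ of positive
dimension satisfies
\begin{equation}\label{equationbounds}
\overline R(\alpha)\leq r\qquad\text{and}\qquad\underline R(\alpha)\geq\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_i$ be the set of vertices of $D_i$, and $V=\bigcup_iV_i$. Let $\phi_i$ be
a frame of $D_i$, and let $L_i=\phi_i(\frac1q\mathbb{Z}^n)$ be the corresponding
fine lattice, which contains $V_i$. For each $w\in W$, choose an index $i$ that
minimizes $\dist(w,V_i)$, and a point $w'\in L_i$ nearest to $w$. Then
$\|w'-w\|\leq\sqrt n/q\leq\tau\leq1$. Put
\begin{equation}
P=V\cup\{w'\colon w\in W\text{ and }\dist(w',V)>\sqrt n\}.
\end{equation}
This set is locally finite. Every $x\in\mathbb{R}^n$ is within distance $2$ of
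some $w'$, which is either in $P$ or within distance $\sqrt n$ of $V$. Hence
$\dist(x,P)\leq r$. Let $T$ be the tiling given by Lemma~\ref{lemmadelaunay}. It
satisfies the first inequality in \eqref{equationbounds}.

\medskip\noindent\emph{The given cubes are tiles.}
Let $\delta\in D_i$ and let $B$ be its circumscribed ball. Since $B$ has
diameter $\sqrt n$ and meets $V_i$, we have $P\cap B\subset V_i$. In coordinates
where $\delta=[0,1]^n$, the points of $V_i$ have integer coordinates and
\begin{equation}
B=\Big\{x\colon\sum_{j=1}^nx_j(x_j-1)\leq0\Big\}.
\end{equation}
For an integer $x_j$, the product $x_j(x_j-1)$ is nonnegative, and it vanishes
only for $x_j\in\{0,1\}$. So $B$ is empty and $P\cap B$ is the set of vertices
of $\delta$. Thus $\delta\in T$.

\medskip\noindent\emph{No subface is thin.}
Let $\alpha\in\F(T)$ have dimension $k\geq1$, and let $X\subset P$ consist of
$k+1$ affinely independent vertices of $\alpha$. The simplex $\langle X\rangle$
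lies in $\alpha$ and has the same affine hull. So its diameter is at most $2r$,
and it is enough to show that $\underline R(\langle X\rangle)\geq\eta$. There
are two cases.
\begin{itemize}
\item Suppose that $X\cap V=\emptyset$. Then $X=\{w'_0,\dots,w'_k\}$, where the
$w_j$ are distinct points of $W$ at mutual distances at most $2r+2\leq\rho$.
Lemma~\ref{lemmaperiodic} gives $\underline R(\langle X\rangle)\geq\tau\geq\eta$.
\item Suppose that $X$ contains a point $v\in V_i$. Since $2r\leq\rho$, we have
$X\cap V\subset V_i$. Every other point of $X$ is some $w'$ with
$\|w-v\|\leq2r+1=\rho/2$. For $j\neq i$ we then have $\dist(w,V_j)>\rho/2$, so
$w$ was rounded to $L_i$. Hence $X\subset L_i$, and
$\underline R(\langle X\rangle)\geq\eta$ by the choice of $\eta$.\qedhere
\end{itemize}
\end{proof}

\subsection{Fusion in any dimension}

\begin{proof}[Proof of Theorem~\ref{theoremfusion}]
For $i=1,2$, let $D_i$ be a unit dyadic complex with
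$\F_\partial(D_i)=\F_\partial(S_i)$. By Lemma~\ref{lemmaboundary} we have
$\U(D_i)=\U(S_i)$, so Lemma~\ref{lemmarounding} gives a tiling
$T\supset D_1\cup D_2$. Put
\begin{equation}
S_3=\{\delta\in T\setminus(D_1\cup D_2)\colon\delta\subset K\}.
\end{equation}
This family is finite, as $K$ is compact. Since the interior of a tile meets no
other tile,
\begin{equation}\label{equationoutside}
\forall\delta\in T\setminus(D_1\cup D_2)\colon\quad
\open\delta\cap\U(S_1\cup S_2)=\emptyset.
\end{equation}

\medskip\noindent\emph{The union of $S'$ is $K$.}
Clearly $\U(S')\subset K$. Let $x\in K\setminus\U(S_1\cup S_2)$, so that
$x\in O$, and let $\delta$ be a tile containing $x$. Then
$\delta\notin D_1\cup D_2$, and \eqref{equationoutside} gives
$\open\delta\cap K=\open\delta\cap O$. This set is both closed and open in the
connected set $\open\delta$. It is nonempty, because $O$ is a neighbourhood of
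$x$. Hence $\delta\subset K$, that is, $\delta\in S_3$.

\medskip\noindent\emph{The family $S'$ is a complex.}
Each of $S_1$, $S_2$ and $S_3$ satisfies \eqref{equationcomplex}, and $\U(S_1)$
is disjoint from $\U(S_2)$. It remains to consider a point
$x\in\open\alpha\cap\open\beta$, where $\alpha\in\F(S_i)$ with $i\in\{1,2\}$,
and $\beta$ is a subface of some $\delta\in S_3$. As $x$ is a limit of points of
$\open\delta$, \eqref{equationoutside} shows that $x\in\partial\U(S_i)$. By
Lemma~\ref{lemmaboundary}, $\alpha\in\F(D_i)$. Thus $\alpha$ and $\beta$ are
both subfaces of the tiling $T$, and $\alpha=\beta$.

\medskip\noindent\emph{Shape constants.}
A boundary face of $S_1$ is a unit cube of dimension $n-1\geq1$. Its outer
radius is $\frac12\sqrt{n-1}$ and its edges have inner radius $\frac12$, so
\begin{equation}
\overline\R(S_1\cup S_2)\geq\tfrac12\sqrt{n-1}\geq\tfrac r7,\qquad
\underline\R(S_1\cup S_2)\leq\tfrac12.
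\end{equation}
Together with \eqref{equationbounds} and $2\eta\leq1$, this yields
\begin{equation}
\begin{aligned}
\overline\R(S')&\leq\max\big(\overline\R(S_1\cup S_2),r\big)
\leq7\,\overline\R(S_1\cup S_2),\\
\underline\R(S')&\geq\min\big(\underline\R(S_1\cup S_2),\eta\big)
\geq2\eta\,\underline\R(S_1\cup S_2).
\end{aligned}
\end{equation}
The theorem holds with $\rho=4\sqrt n+10$, $c_1=7$ and $c_2=2\eta$.
\end{proof}

\end{document}
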